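# Scattering of a spin-1/2 particle by atomic chains and planes: the T-odd P-even amplitude for an arbitrary electromagnetic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The T-odd P-even forward amplitude for scattering of a spin-1/2 particle by an atomic chain or plane is found for an arbitrary electromagnetic structure of the particle. The off-shell vertex for which this null test was proposed gives exactly zero. The test exists nevertheless: at second order in the crystal field, the amplitude is determined by the T-violating structure function of Christ and Lee. For protons this leads to an upper bound that does not depend on the strength of T violation. For nuclei excited resonantly by crystal planes it leads to a spin asymmetry of order $\sin\eta$, where $\eta$ is the E2/M1 phase.

PACS: 11.30.Er, 13.60.Fz, 61.85.+p

Violation of time reversal has been seen directly in neutral $K$ and $B$ mesons [1]. Electric dipole moments constrain P-odd T-odd interactions tightly, but their implications for P-even T-odd interactions depend on assumptions about short distances [2]. Direct tests of the latter therefore remain of interest. The established null test is the five-fold correlation in forward scattering by an aligned nucleus of spin $S\ge1$ [3], which has been measured with holmium [4]. Another test is the phase $\eta$ between the E2 and M1 amplitudes of a nuclear transition, which must be $0$ or $\pi$ if T is conserved [5]. For $^{57}$Fe, $\sin\eta=(3.1\pm6.5)\times10^{-4}$ [6]. In $\gamma$ decay, however, atomic screening imitates this phase [7].

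Cherkas [8] observed that a crystal axis can replace the aligned spin. He calculated the effect for a T-odd vertex that vanishes on the mass shell [9]. For 100 GeV protons in tungsten he obtained a T-odd cross section of about $10^{-4}$ mb at unit coupling, and inferred an attainable limit of $10^{-2}$ on the coupling. He later applied this vertex to neutron scattering by a deformed nucleus [10]. The subsequent work on T violation in crystals known to us concerns P-odd interactions, see for example [11].

In this work the amplitude of [8] is evaluated exactly and shown to vanish, so that no such limit can be obtained. We then find the amplitude for any P-even T-odd electromagnetic interaction, bound it for protons, and exhibit a case in which it is resonantly large. The ingredients taken from earlier work are the removal of off-shell vertices by a change of variables [12], the T-violating structure function [13], and resonant coherent excitation in crystals [14]. To our knowledge they have not been applied to this test.

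We set $\hbar=c=1$, $e^2=\alpha$, and assume parity conservation throughout. The particle has mass $m$, energy $\varepsilon=\gamma m$, velocity $v\boldsymbol n$ and momentum $p\boldsymbol n$. As in [8], it moves well above the Lindhard angle in a static potential $\Phi$, averaged along the chain or plane and over thermal vibrations. For numerical estimates only, we use the atomic potential of [8], whose Fourier transform is

$$
\tilde\phi(k)=\frac{4\pi Ze}{k^2}\left(1-e^{-k^2R_a^2/6}\right)e^{-k^2R_{\rm th}^2/6}. \tag{1}
$$

For tungsten, $Z=74$, $R_a=0.27$ Å, $R_{\rm th}=0.087$ Å, the spacing along a (100) chain is $d=3.165$ Å, and the atomic density is $\wp=6.3\times10^{22}\ {\rm cm}^{-3}$.

Let $\boldsymbol a$ be the direction of the chain or the normal to the plane, and let $\boldsymbol S=\boldsymbol\sigma/2$. The forward amplitude per unit length or area is

$$
F(0)=A+C_1(\boldsymbol S\times\boldsymbol a\cdot\boldsymbol n)(\boldsymbol a\cdot\boldsymbol n). \tag{2}
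$$

For a chain, the spin rotation per unit path $\phi_T$ and the T-odd cross section per atom $\sigma_T$ are given by

$$
\phi_T+i\wp\,\sigma_T=\frac{2\pi\wp d}{p}\,n_\perp(\boldsymbol a\cdot\boldsymbol n)\,C_1,\qquad n_\perp=|\boldsymbol a\times\boldsymbol n|. \tag{3}
$$

Suppose that $\Phi$ is even and T is conserved. The antiunitary operation PT is then a symmetry. It preserves momenta, reverses spins, and exchanges initial and final states. The forward amplitudes for opposite spin directions are therefore equal, and $C_1=0$ to all orders. This is the null property.

Let us first consider the vertex used in [8],

$$
\Gamma_T^\mu=\frac{e\,\mathfrak e_T}{m^2}\big((Pq)\gamma^\mu-(\gamma q)P^\mu\big)-\frac{e\,\mathfrak m_T}{2m^3}(Pq)\sigma^{\mu\nu}q_\nu , \tag{4}
$$

where $P$ and $q$ are the sum and difference of the particle momenta. It was reduced there to the potential

$$
V_T=\lambda\,(\hat p_iU_{ij}\pi_j+\pi_jU_{ij}\hat p_i),\qquad \boldsymbol\pi=\boldsymbol\sigma\times\hat{\boldsymbol p}. \tag{5}
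$$

Here $U=e\Phi$, indices on $U$ denote derivatives, and $\lambda$ is a constant linear in $\mathfrak e_T$ and $\mathfrak m_T$. The amplitude is proportional to $\int\Psi^{(-)*}V_T\Psi^{(+)}$. Both $\Psi^{(+)}$ and $\Psi^{(-)*}$ are annihilated by $\mathcal L=\hat{\boldsymbol p}^2+2\varepsilon V-p^2$, where $V$ is the distorting potential.

Put $K=U_j\pi_j$. For any function $f$ we have $[\pi_j,f]=-i\epsilon_{jkl}\sigma_k\partial_lf$. Hence $U_{ij}\pi_j=\pi_jU_{ij}$, and

$$
i[\hat{\boldsymbol p}^2,K]=(\hat p_iU_{ij}+U_{ij}\hat p_i)\pi_j=V_T/\lambda,\qquad [V,K]=i\,\boldsymbol\sigma\cdot(\nabla V\times\nabla U).
$$

This gives the operator identity

$$
V_T=i\lambda\,[\mathcal L,K]+2\varepsilon\lambda\;\boldsymbol\sigma\cdot(\nabla V\times\nabla U). \tag{6}
$$

The last term vanishes if $V=U$. It also vanishes if $V$ and $U$ are any two functions of the distance from the chain or plane. This covers the Gaussian fits used in [8], and a complex nuclear potential for neutrons. For the deformed nucleus of [10] the last term survives, but only within the range of the strong force.

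The coefficients of $K$ decay away from the chain, so integration by parts gives

$$
\int\Psi^{(-)*}V_T\Psi^{(+)}=i\lambda\int\Big[(\mathcal L\Psi^{(-)*})K\Psi^{(+)}-\Psi^{(-)*}K\,\mathcal L\Psi^{(+)}\Big]=0 . \tag{7}
$$

*Thus the distorted-wave amplitude, Eq. (9) of [8], is zero to all orders in the chain potential.* The nonzero value obtained there came from inserting eikonal wave functions. By (7), it consists entirely of the residuals $\mathcal L\Psi$ by which those functions fail to solve the wave equation.

The cancellation also holds for the Dirac equation in an arbitrary external field. Put $\Pi_\mu=i\partial_\mu-eA_\mu$, $\Sigma=\sigma^{\mu\nu}F_{\mu\nu}$ and $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$. Up to constant factors, minimal coupling turns the two structures in (4) into

$$
O_e=\gamma^\nu\{\Pi^\mu,F_{\mu\nu}\},\qquad O_m=[\Pi^2,\Sigma].
$$

Let $D=\gamma\Pi-m-c\Sigma$, where $c$ describes the anomalous magnetic moment. We have $[\gamma^\alpha,\sigma^{\mu\nu}]=2i(g^{\alpha\mu}\gamma^\nu-g^{\alpha\nu}\gamma^\mu)$. The anticommutator $\{\gamma^\alpha,\sigma^{\mu\nu}\}$ is totally antisymmetric, so its contraction with $\partial_\alpha F_{\mu\nu}$ vanishes by the Bianchi identity. Therefore $[\gamma\Pi,\Sigma]=2iO_e$. Also $(\gamma\Pi)^2=\Pi^2-e\Sigma/2$, so $O_m=\{\gamma\Pi,[\gamma\Pi,\Sigma]\}$. Substituting $\gamma\Pi=D+m+c\Sigma$, we obtain

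$$
2iO_e=[D,\Sigma],\qquad O_m=[D^2,\Sigma]+[D,\,2m\Sigma+c\Sigma^2]. \tag{8}
$$

Every term has $D$ on its far left or far right, and so vanishes between solutions of $D\psi=0$. The argument applies to neutral particles as well. A nonminimal completion of (4) would add operators with two or more photons and independent coefficients. The two-photon operators are included in what follows.

Let us now make no assumption about the electromagnetic current $j^\mu$ of the particle, except that it is conserved. The first-order forward amplitude depends only on the total charge. At second order we need the forward Compton tensor

$$
T^{\mu\nu}=i\int d^4x\,e^{iqx}\langle\boldsymbol\zeta|\,{\rm T}\,j^\mu(x)j^\nu(0)|\boldsymbol\zeta\rangle+\text{contact terms}
$$

and its absorptive part

$$
W^{\mu\nu}=\sum_X(2\pi)^3\delta^4(p_X-p-q)\,\langle\boldsymbol\zeta|j^\mu(0)|X\rangle\langle X|j^\nu(0)|\boldsymbol\zeta\rangle . \tag{9}
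$$

Here $\boldsymbol\zeta$ is the polarisation, and the state has unit density in its rest frame.

The crystal field is $A^\mu=u^\mu\Phi$, where $u$ is the four-velocity of the crystal. The second-order term of the $S$ matrix is $\frac i2t_0\int|\tilde\Phi|^2\,uTu\;d^3k/(2\pi)^3$, where $t_0$ is the observation time and $uTu=u_\mu u_\nu T^{\mu\nu}$. In terms of the forward amplitude $f$, the same quantity is $2\pi i f t_0/m$. Hence

$$
f=\frac{m}{4\pi}\int\frac{d^3k}{(2\pi)^3}\,|\tilde\Phi(\boldsymbol k)|^2\,uTu . \tag{10}
$$

The exchanged momentum is $q^\mu=(0,\boldsymbol k)$ in the crystal frame. In the particle frame it is $(\omega,\boldsymbol q)$, with

$$
\omega=-\gamma v\,\boldsymbol n\cdot\boldsymbol k,\qquad \boldsymbol q\times\boldsymbol n=\boldsymbol k\times\boldsymbol n,\qquad v\,\boldsymbol n\cdot\boldsymbol q=-\omega,\qquad q^2\equiv\boldsymbol q^2=k^2+\omega^2 .
$$

For $\omega>0$ we have ${\rm Im}\,uTu=\pi\,uWu$.

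In the particle frame take $z$ along $\boldsymbol q$ and $y$ along $\boldsymbol k\times\boldsymbol n$. Current conservation gives $qj^z=\omega j^0$, so

$$
u\cdot j=\gamma(j^0+v\,\boldsymbol n\cdot\boldsymbol j)=\gamma\left(\frac{k^2}{q^2}\,j^0+\frac{v|\boldsymbol k\times\boldsymbol n|}{q}\,j^x\right).
$$

Each component of $W^{\mu\nu}$ is at most linear in $\boldsymbol\zeta$. Reflection in the $xz$ plane allows the components built from $j^0$ and $j^x$ to depend on $\zeta_y$ only. Rotation by $\pi$ about $z$ makes $W^{00}$ and $W^{xx}$ even in $\zeta_y$, and $W^{0x}$ odd. We may therefore write

$$
W^{00}=W_0,\qquad W^{xx}=W_\perp,\qquad W^{0x}+W^{x0}=2\zeta_yW_T ,
$$

with three real functions of $\omega$ and $k^2$. It follows that

$$
uWu=\gamma^2\left[\frac{k^4}{q^4}W_0+\frac{v^2|\boldsymbol k\times\boldsymbol n|^2}{q^2}W_\perp+\frac{2vk^2}{q^3}\,\boldsymbol\zeta\cdot(\boldsymbol k\times\boldsymbol n)\,W_T\right]. \tag{11}
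$$

Up to normalisation, $W_T$ is the function introduced by Christ and Lee [13] for inelastic lepton scattering. PT invariance would give $W^{\mu\nu}(\boldsymbol\zeta)=W^{\nu\mu}(-\boldsymbol\zeta)$, and thus $W_T=0$. The elastic state does not contribute to $W_T$, since hermiticity makes both elastic form factors real. The Schwarz inequality applied to (9) gives

$$
W_T^2\le W_0W_\perp . \tag{12}
$$

The same symmetry arguments leave a single spin-dependent structure in the symmetric part of $T^{\mu\nu}$, namely $\tau(\omega,k^2)(M^\mu N^\nu+M^\nu N^\mu)$. Here $M^\mu=k^2p^\mu/m+\omega q^\mu$, and $N^\mu=(0,\boldsymbol\zeta\times\boldsymbol q)$ in the particle frame. Since $u_\mu q^\mu=0$,

$$
(uTu)_{\rm spin}=2\gamma^2vk^2\,\boldsymbol\zeta\cdot(\boldsymbol k\times\boldsymbol n)\,\tau(\omega,k^2),\qquad {\rm Im}\,\tau=\frac{\pi W_T}{q^3}\quad(\omega>0). \tag{13}
$$

Crossing symmetry, $T^{\mu\nu}(q)=T^{\nu\mu}(-q)$, makes $\tau$ odd in $\omega$. The tensor multiplying $\tau$ is polynomial in the momenta, and the usual dispersion relation at fixed photon virtuality reads

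$$
\tau(\omega,k^2)=2\omega\int_{\omega_{\rm th}}^\infty\frac{d\omega'}{\omega'^2-\omega^2-i0}\;\frac{W_T(\omega',k^2)}{(\omega'^2+k^2)^{3/2}} , \tag{14}
$$

where $\omega_{\rm th}$ is the inelastic threshold. If the photoabsorption cross sections grow only logarithmically, (12) shows that the integrand falls like $\omega'^{-3}$ up to logarithms. In (14) we assume that $\tau/\omega\to0$ at infinity. Otherwise a real subtraction term must be added. This assumption is used below only for the spin rotation of protons.

For a chain, $\boldsymbol k\perp\boldsymbol a$ and the two-dimensional transform of the potential is $\tilde\phi(k)/d$. The component of $\boldsymbol k$ along $\boldsymbol a\times\boldsymbol n$ drops out of (13) on integration. The remaining component gives

$$
\boldsymbol k\times\boldsymbol n\;\to\;\frac{\omega\,(\boldsymbol a\cdot\boldsymbol n)}{\gamma vn_\perp^2}\;\boldsymbol a\times\boldsymbol n .
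$$

Inserting this into (10) and comparing with (2), we obtain

$$
\boxed{\;C_1=\frac{\varepsilon}{\pi n_\perp^2d^2}\int\frac{d^2k}{(2\pi)^2}\,|\tilde\phi(k)|^2\,k^2\,\omega\,\tau(\omega,k^2),\qquad \omega=-\gamma v\,\boldsymbol n\cdot\boldsymbol k .\;} \tag{15}
$$

*Equation (15) is the complete T-odd P-even chain amplitude at second order in the field, for any spin-1/2 particle.* It replaces Eq. (11) of [8].

Planes give a cleaner test than chains. The total cross section of a chain includes small-angle elastic scattering, which is hard to separate from the transmitted beam. For planes this channel is absent.

Consider a slab whose potential is an even function of $\boldsymbol a\cdot\boldsymbol r$. Put $\boldsymbol a\cdot\boldsymbol n=\sin\theta$ and $\boldsymbol e=\boldsymbol n\times\boldsymbol a/\cos\theta$. Energy and momentum along the planes are conserved, so elastic scattering is either transmission without deflection or specular reflection. Reflection needs the momentum transfer $2p\sin\theta$, which the thermal factor in (1) makes negligible.

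Mirror symmetry in the plane of $\boldsymbol a$ and $\boldsymbol n$ conserves $\boldsymbol\sigma\cdot\boldsymbol e$ in transmission. There are thus two transmission amplitudes $t_\pm$, and PT invariance requires $t_+=t_-$. *The inelastic probabilities $P_\pm=1-|t_\pm|^2$ are therefore equal to all orders in the potential unless T is violated.* Comparing them requires no angular selection and no analysis of the final spin.

To calculate the difference, put $\boldsymbol k=-\kappa\boldsymbol a$. Then $\omega=\gamma v\kappa\sin\theta$ and $\boldsymbol k\times\boldsymbol n=\kappa\cos\theta\,\boldsymbol e$. Using $t=1+2\pi iF(0)/(p\sin\theta)$ in (10) and (13), we find

$$
\boxed{\;\ln\frac{t_+}{t_-}=\frac{2i\gamma\cot\theta}{\pi}\int_0^\infty d\kappa\,|\tilde\Phi(\kappa)|^2\kappa^3\,\tau(\gamma v\kappa\sin\theta,\kappa^2),\;} \tag{16}
$$

$$
P_\pm=\frac{1}{\gamma v\sin\theta}\int_0^\infty d\kappa\,|\tilde\Phi(\kappa)|^2\;uWu\,\Big|_{\boldsymbol\zeta=\pm\boldsymbol e}, \tag{17}
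$$

where $\tilde\Phi(\kappa)$ is the one-dimensional transform of the slab potential. For a thick slab, $|\tilde\Phi|^2$ is concentrated at reciprocal lattice vectors, while $\gamma v\sin\theta$ can take any positive value. The test thus measures $\tau$ itself at these virtualities. At second order it vanishes for all potentials and beams if and only if $\tau\equiv0$.

The Coulomb phase is large in the examples below, but it is not the expansion parameter. On a straight trajectory the coupling of the total charge to $\Phi$ is a c-number. It multiplies all amplitudes by a phase that depends neither on the spin nor on the internal state. For planes this phase is the same on every trajectory and drops out of (16) and (17). For chains it depends on the impact parameter, and the real part of (15) then gives the two-photon spin rotation averaged over the beam.

Let us apply (15) to the case studied in [8], protons of 100 GeV with $n_\perp\le10^{-2}$. To lowest order in $\alpha$, $W_T$ vanishes below the pion threshold, $\omega_{\rm th}\simeq145$ MeV. An absorptive part requires $k\ge\omega_{\rm th}/(\gamma vn_\perp)>130$ MeV. The thermal factor $e^{-k^2R_{\rm th}^2/3}$ is then below $e^{-10^7}$, so there is no T-odd cross section at this order.

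In the real part, both $\omega$ and $k$ are tens of keV. Hence $\tau=\beta_T\omega$, and (14) gives the sum rule

$$
\beta_T=2\int_{\omega_{\rm th}}^\infty\frac{d\omega}{\omega^5}\,W_T(\omega,0). \tag{18}
$$

The constant $\beta_T$ is a P-even T-odd polarizability; P-odd ones were studied in [15]. By (12) and the Schwarz inequality for integrals,

$$
\beta_T^2\le\left(2\int\frac{d\omega}{\omega^5}W_0(\omega,0)\right)\left(2\int\frac{d\omega}{\omega^5}W_\perp(\omega,0)\right)=\alpha_L\,M_1^{(4)} . \tag{19}
$$

For the last equality we used the photoabsorption cross sections $\sigma_\perp=4\pi^2W_\perp/\omega$ and $\sigma_L=4\pi^2k^2W_0/\omega^3$ at $k\to0$. The two factors are the longitudinal polarizability and the fourth-order Baldin sum,

$$
\alpha_L=\frac1{2\pi^2}\int\frac{\sigma_L\,d\omega}{k^2\omega^2},\qquad M_1^{(4)}=\frac1{2\pi^2}\int\frac{\sigma_\perp\,d\omega}{\omega^4}.
$$

Both are T-even quantities. Their chiral perturbation theory values for the proton are about $2.3\times10^{-4}$ and $6.0\times10^{-4}\ {\rm fm}^5$ [16]. So $|\beta_T|\lesssim3.7\times10^{-4}\ {\rm fm}^5$, even for maximal T violation.

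The azimuthal average of $\omega^2$ in (15) is $\gamma^2v^2n_\perp^2k^2/2$. Moreover, $k^2\tilde\phi/4\pi d$ is the transform of the charge density $\varrho$ of the chain. Equation (3) becomes

$$
\phi_T=16\pi^2\wp d\,\gamma^2v\,n_\perp(\boldsymbol a\cdot\boldsymbol n)\,\beta_T\int\varrho^2\,d^2\rho , \tag{20}
$$

where, for the potential (1),

$$
\int\varrho^2\,d^2\rho=\frac{3Z^2e^2}{4\pi d^2}\left[\frac1{R_{\rm th}^2}-\frac4{2R_{\rm th}^2+R_a^2}+\frac1{R_{\rm th}^2+R_a^2}\right].
$$

The rotation grows as $\gamma^2$, in contrast to the energy-independent result of [8]. For tungsten at 100 GeV and $n_\perp=10^{-2}$ it equals $3.4\times10^{-12}(\beta_T/{\rm fm}^5)$ rad/cm, so that

$$
|\phi_T|\lesssim1.3\times10^{-15}\ {\rm rad/cm}. \tag{21}
$$

This is more than six orders of magnitude below the scale $\wp\sigma_T\approx6\times10^{-9}\ {\rm cm}^{-1}$ implied by [8].

The effect is small for protons because their first excitation lies far above the frequencies supplied by the crystal. Let us therefore take a spin-1/2 nucleus with a spin-3/2 level of the same parity at a low energy $\omega_0$. Recoil and higher powers of $q$ times the nuclear radius are negligible.

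Introduce the $4\times2$ transition matrices $\Lambda_i$, with $\Lambda_i^\dagger\Lambda_j=\delta_{ij}-\sigma_i\sigma_j/3$. By the Wigner–Eckart theorem, the magnetic dipole and electric quadrupole transition moments are

$$
\mu_i=\mu\Lambda_i,\qquad Q_{ij}=\frac{2\sqrt3\,\mu\,\delta}{\omega_0}\,(\Lambda_i\sigma_j+\Lambda_j\sigma_i).
$$

Here $Q_{ij}=\int j^0(3r_ir_j-r^2\delta_{ij})\,d^3r$, and $\delta=|\delta|e^{i\eta}$ is the E2/M1 mixing ratio, up to a sign convention. Expanding $e^{iqz}$ and using the continuity equation gives $j^0=-q^2Q_{zz}/6$ and $j^x=iq\mu_y-q\omega_0Q_{xz}/6$. With $\mathsf A=\Lambda_z\sigma_z$ and $\mathsf B=\Lambda_x\sigma_z+\Lambda_z\sigma_x$, these are

$$
j^0=-\frac{2q^2\mu\,\delta}{\sqrt3\,\omega_0}\,\mathsf A,\qquad j^x=q\mu\left(i\Lambda_y-\frac{\delta}{\sqrt3}\,\mathsf B\right).
$$

The products needed are

$$
\mathsf A^\dagger\mathsf A=\Lambda_y^\dagger\Lambda_y=\tfrac23,\quad \mathsf B^\dagger\mathsf B=2,\quad \mathsf B^\dagger\Lambda_y=0,\quad \mathsf A^\dagger\Lambda_y=-\tfrac13\sigma_y,\quad \mathsf A^\dagger\mathsf B=i\sigma_y .
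$$

The level therefore contributes a sharp line at $\omega=\omega_0$, with strengths

$$
\int d\omega\,\big(W_0,\;W_\perp,\;W_T\big)=\frac23\,q^2|\mu|^2\left(\frac{4q^2|\delta|^2}{3\omega_0^2},\;\;1+|\delta|^2,\;\;\frac{q\,|\delta|\sin\eta}{\sqrt3\,\omega_0}\right). \tag{22}
$$

Thus $\tau\neq0$ whenever the transition is mixed and $\sin\eta\ne0$. This establishes that the null test is not empty.

Choose the angle so that $\gamma vG\sin\theta=\omega_0$, where $G$ is a reciprocal lattice vector normal to the planes. This is the Okorokov resonance [14]. For a path $L$ in the slab, $|\tilde\Phi(G)|=\wp\,\tilde\phi(G)L\sin\theta$. Equations (11), (17) and (22) then give

$$
\boxed{\;P_\pm=\frac23\Big(|\mu|\,\wp\,G\,\tilde\phi(G)\,L\cos\theta\Big)^2\Big[1+|\delta|^2+4\xi^2|\delta|^2\pm2\xi|\delta|\sin\eta\Big],\qquad \xi=\frac{G}{\sqrt3\,\omega_0v\cos\theta}.\;} \tag{23}
$$

The spin asymmetry of the excitation is

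$$
\frac{P_+-P_-}{P_++P_-}=\frac{2\xi|\delta|\,\sin\eta}{1+|\delta|^2+4\xi^2|\delta|^2}. \tag{24}
$$

It does not depend on the strength of the crystal field. As a function of $\xi$ it reaches $\sin\eta/(2\sqrt{1+|\delta|^2})$, at $2\xi|\delta|=\sqrt{1+|\delta|^2}$.

As an example we take $^{171}$Yb. Its first level has $\omega_0=66.7$ keV, $|\delta|\simeq0.7$, a half-life of about 0.8 ns and a conversion coefficient of about 13 [17]. The radiative width is $\frac43\omega_0^3|\mu|^2(1+|\delta|^2)$, which gives $|\mu|\simeq0.18$ nuclear magnetons. The fourth harmonic of the (110) planes of tungsten has $G=22.2$ keV. At $\gamma=100$ the resonance lies at $\theta=30$ mrad, with $\xi=0.19$ and $|\mu|\wp G\tilde\phi(G)=0.48\ {\rm cm}^{-1}$.

We take $L=3\ \mu$m. The multiple-scattering angle is then about $2\ \mu$rad, which keeps the dephasing below one radian. The mean excitation probability is $2\times10^{-8}$, and

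$$
\frac{P_+-P_-}{P_++P_-}\simeq0.17\,\sin\eta,\qquad \sigma_T=\frac{P_+-P_-}{2\wp L}\simeq0.2\,\sin\eta\ \ {\rm mb}. \tag{25}
$$

Per unit of the respective T-violating parameter, this cross section is about $2\times10^3$ times the one claimed in [8].

We do not claim that (25) would improve the existing limits on $\sin\eta$. It requires polarised relativistic nuclei with an angular spread below $1/(GL)\simeq3\ \mu$rad, and incoherent collisions give a background of barns or more. The scope of the null property must also be kept in mind. It is exact in the static potential used here and in [8]. It remains exact for the coherent amplitude of a real centrosymmetric, nonmagnetic crystal in thermal equilibrium, because PT leaves the Gibbs state invariant. It does not protect a count of excited nuclei that ignores the final state of the crystal. The response of the crystal electrons can give such a count a false asymmetry, analogous to the screening phase [7], which we have not calculated.
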